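\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}

\title{From $D$-equivalence to $K$-equivalence\\ without kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $X$ and $Y$ be smooth complex projective varieties with equivalent
derived categories. Kawamata proved that nefness of $\pm K_X$ passes to
$\pm K_Y$, together with the numerical Kodaira dimension, and that $X$ and
$Y$ are $K$-equivalent if $\pm K_X$ is big. His proof rests on Orlov's
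representability theorem. We give an elementary proof which uses no
Fourier-Mukai kernel. It does not even require the equivalence to preserve
distinguished triangles.
\end{abstract}

\section{Introduction}

For a smooth projective variety $X$ over $\mathbb{C}$, let $D(X)$ be its
bounded derived category of coherent sheaves. As usual, all functors are
$\mathbb{C}$-linear.

\begin{Defn}
Smooth projective varieties $X$ and $Y$ are {\it $K$-equivalent} if
$f^*K_X \sim g^*K_Y$ for some smooth projective variety $Z$ and birational
morphisms $f: Z \to X$, $g: Z \to Y$.
A divisor or invertible sheaf $L$ on $X$ is {\it big} if
$\kappa(X,L) = \dim X$, that is, if $\limsup h^0(X,L^m)/m^{\dim X} > 0$.
If $L$ is nef, then $\nu(X,L)$ is the largest $k$ such that the intersection
number $(c_1(L)^k \cdot V)$ is non-zero for some $k$-dimensional subvariety
$V$.
\end{Defn}

Our purpose is to give a simple proof of Kawamata's theorem
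(\cite{Ka}~Theorem~1.4 $=$ Theorem~2.3), which extends the reconstruction
theorem of Bondal and Orlov \cite{BO}:

\begin{Thm}\label{main}
($=$ Lemma~\ref{serre}, Theorems~\ref{nef} and \ref{big})
Let $X$ and $Y$ be smooth projective varieties, and $\Phi: D(X) \to D(Y)$ an
equivalence which commutes with the translations.

(0) $X$ and $Y$ have the same dimension $n$.

(1) If $K_X$ is nef, then so is $K_Y$, and $\nu(X,K_X) = \nu(Y,K_Y)$.
The same holds for $-K_X$ and $-K_Y$.

(2) If $K_X$ or $-K_X$ is big, then $X$ and $Y$ are $K$-equivalent, and in
particular birational.
\end{Thm}

In \cite{Ka} the functor $\Phi$ is also assumed to be exact. Orlov's theorem
\cite{O1} then represents it by a unique object of $D(X \times Y)$, the
kernel, and $Z$ is found by studying the support of this object. The later
accounts \cite{Hu}~Chapter~6 and \cite{Ka2}~\S 2 take the same route. Most
of the difficulty of that proof lies in the existence and uniqueness of the
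kernel.

We shall see that the kernel can be dispensed with. In its place we use two
short lemmas: a morphism which is zero on cohomology sheaves is nilpotent
(Lemma~\ref{ghost}), and a natural transformation acts on cohomology sheaves
as multiplication by a section (Lemma~\ref{natural}). Both (1) and (2) are
then obtained by applying $\Phi$ to the structure sheaf of a curve. Besides
basic facts on coherent sheaves, we quote only Serre duality, the
Riemann-Roch theorem, Kodaira's lemma, Bertini's theorem and resolution of
singularities.

Several ingredients are known. The use of the Serre functor comes from
\cite{BO}. Lemma~\ref{ghost} is a form of the ghost lemma, which goes back to
Kelly \cite{Ke}. The idea of recovering functions as natural transformations
modulo pointwise nilpotent ones is taken from Balmer \cite{Ba}; it leads to
proofs of the Bondal-Orlov theorem without kernels (\cite{Ro}~\S 2.1,
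\cite{IM}). The invariance of the canonical ring is due to Orlov
(\cite{O2}~Corollary~2.1.9), and its relation to natural transformations and
supports is in Toda \cite{To}~\S 4 (see also \cite{LO}~\S 4). These proofs
use kernels, and we give a direct one in Proposition~\ref{ring}. A
categorical description of $\nu$ close to ours is in \cite{FFO}~\S 6. Liu
(\cite{Li}~\S 3.2) revisited the birationality in (2), and asked how
$K$-equivalence can be seen in the derived category. What appears to be new
here is the use of curves to obtain nefness and the relation
$f^*K_X \sim g^*K_Y$.

We prove (0) in \S 2, (1) in \S 3 and (2) in \S 4. The last two sections are
independent of each other.

\section{Twisted morphisms}

We shall work with morphisms twisted by powers of an invertible sheaf:

\begin{Defn}
Fix an invertible sheaf $L$ on $X$. For $a,b \in D(X)$ and $m \ge 0$, a
{\it twisted morphism} of degree $m$ is an element of
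\[
\Hom_m(a,b) = \Hom_{D(X)}(a, b \otimes L^m).
\]
The product of $\alpha \in \Hom_m(a,b)$ and $\beta \in \Hom_k(b,c)$ is
$\beta\alpha = (\beta \otimes L^m) \circ \alpha \in \Hom_{m+k}(a,c)$.
We write $H(a) = \bigoplus_i H^i(a)$ for the sum of the cohomology sheaves,
and $\Supp a$ for its support. A twisted morphism $\alpha$ induces
$H(\alpha): H(a) \to H(b) \otimes L^m$, and
$H(\beta\alpha) = H(\beta)H(\alpha)$. Multiplication by a section
$s \in H^0(X,L^m)$ is denoted by $s_a \in \Hom_m(a,a)$.
\end{Defn}

From now on $\Phi$ is as in Theorem~\ref{main}. We twist by $L_X$ on $X$ and
by $L_Y$ on $Y$, where $(L_X,L_Y)$ is either $(\omega_X,\omega_Y)$ or
$(\omega_X^{-1},\omega_Y^{-1})$.

\begin{Lem}\label{serre}
We have $\dim X = \dim Y$, and $\Phi$ extends to linear bijections
$\Phi: \Hom_m(a,b) \to \Hom_m(\Phi a, \Phi b)$ which preserve products.
\end{Lem}

\begin{proof}
Serre duality gives bifunctorial isomorphisms
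$\Hom(a,b)^* \cong \Hom(b, a \otimes \omega_X[\dim X])$, and likewise on $Y$.
By Yoneda's lemma there is an isomorphism
\[
\Phi(a \otimes \omega_X)[\dim X] \cong \Phi(a) \otimes \omega_Y[\dim Y]
\]
functorial in $a$. For a point sheaf $a = \mathcal{O}_x$ we have
$a \otimes \omega_X \cong a$, and comparing the highest degrees of non-zero
cohomology on the two sides gives $\dim X = \dim Y$.

So, for either choice of $(L_X,L_Y)$, there is a functorial isomorphism
$\theta: \Phi(b \otimes L_X) \to \Phi(b) \otimes L_Y$. Let
$\theta^m: \Phi(b \otimes L_X^m) \to \Phi(b) \otimes L_Y^m$ be its iterate,
and send $\alpha \in \Hom_m(a,b)$ to $\theta^m \circ \Phi(\alpha)$. Products
are preserved because $\theta^m$ is functorial.
\end{proof}

The situation is symmetric in $X$ and $Y$, by means of a quasi-inverse of
$\Phi$ and the inverse bijections. We assume $n > 0$, since otherwise there
is nothing more to prove.

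Passing to cohomology sheaves loses only nilpotent elements:

\begin{Lem}\label{ghost}
If $\alpha \in \Hom_m(a,a)$ and $H(\alpha) = 0$, then $\alpha$ is nilpotent.
\end{Lem}

\begin{proof}
Suppose that $H^i(a) = 0$ unless $p \le i \le q$, and put
$a_j = a \otimes L^{jm}$. For any $i$, the morphism
$\tau_{\le i}a_j \to \tau_{\le i}a_{j+1}$ induced by $\alpha$ has zero
composite with $\tau_{\le i}a_{j+1} \to H^i(a_{j+1})[-i]$, because this
composite is determined by its effect on $H^i$. Hence it factors through
$\tau_{\le i-1}a_{j+1}$. By induction, $\alpha^j: a \to a_j$ factors through
$\tau_{\le q-j}a_j$, which is zero for $j > q-p$.
\end{proof}

\section{Nefness and numerical Kodaira dimension}

We detect nefness by counting sections:

\begin{Lem}\label{bounded}
Let $G$ be a coherent sheaf and $L$ an invertible sheaf on a projective
variety. If $L^{-1}$ is nef, then $h^0(G \otimes L^m)$ is bounded for
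$m \ge 0$.
\end{Lem}

\begin{proof}
Like any coherent sheaf on a noetherian scheme, $G$ has a finite filtration
whose quotients are ideal sheaves on integral closed subschemes $V$
(\cite{St}~Tag~01YF). So it suffices to see that $h^0(V,L^m) \le 1$.
Otherwise some non-zero section of $L^m|_V$ would vanish at a point. A curve
in $V$ through this point and not contained in the zero locus would then have
positive degree with respect to $L$.
\end{proof}

\begin{Thm}\label{nef}
$L_X$ is nef if and only if $L_Y$ is nef, and in this case
$\nu(X,L_X) = \nu(Y,L_Y)$.
\end{Thm}

\begin{proof}
We may interchange $X$ and $Y$, and also the two choices of $(L_X,L_Y)$. So
for the first assertion we assume that $L_Y^{-1}$ is nef and prove that
$L_X^{-1}$ is nef. Let $C \subset X$ be an integral curve, put
$F = H(\Phi\mathcal{O}_C)$, and consider the linear map
\[
H^0(C,L_X^m) = \Hom_m(\mathcal{O}_C,\mathcal{O}_C) \to
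H^0(Y, \mathcal{E}nd(F) \otimes L_Y^m), \quad
\alpha \mapsto H(\Phi\alpha).
\]
If $\alpha$ is in the kernel, then $\Phi\alpha$ is nilpotent by
Lemma~\ref{ghost}. Hence so is $\alpha$, and $\alpha = 0$ since $C$ is
integral. By Lemma~\ref{bounded}, $h^0(C,L_X^m)$ is therefore bounded, and
$(L_X \cdot C) \le 0$ by Riemann-Roch.

For the second assertion, let $a,b \in D(X)$. The Hirzebruch-Riemann-Roch
theorem gives
\[
\sum_i (-1)^i \dim \Hom_m(a,b[i]) = \sum_k \frac{m^k}{k!}
\int_X c_1(L_X)^k \,\mathrm{ch}(a^{\vee} \otimes b)\,\mathrm{td}(X).
\]
Since $\mathrm{ch}(a^{\vee} \otimes b)\,\mathrm{td}(X)$ is a rational
combination of classes of subvarieties, this polynomial in $m$ has degree at
most $\nu(X,L_X)$. Equality holds for $a = \mathcal{O}_X$ and
$b = \mathcal{O}_V$, where $V$ is as in the definition of $\nu$. Thus
$\nu(X,L_X)$ is the largest degree of these polynomials, and they are
preserved by $\Phi$.
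\end{proof}

\section{From canonical rings to $K$-equivalence}

Let $R(X) = \bigoplus_{m \ge 0} H^0(X,L_X^m)$, and define $R(Y)$ likewise.
We compare these rings through the following notion:

\begin{Defn}
A {\it natural family} of degree $m$ on $D(X)$ is a natural transformation
$\eta$ from the identity functor to $- \otimes L_X^m$, that is, a collection
of $\eta_a \in \Hom_m(a,a)$ commuting with all morphisms of $D(X)$.
\end{Defn}

\begin{Lem}\label{natural}
For a natural family $\eta$ of degree $m$, there is a unique
$s \in H^0(X,L_X^m)$ such that $H(\eta_a)$ is multiplication by $s$ for every
$a$.
\end{Lem}

\begin{proof}
On $\mathcal{O}_X[-i]$, the family $\eta$ is multiplication by a unique
section $s_i$. By naturality it is also multiplication by $s_i$ on $I[-i]$
for any ideal sheaf $I$. Given a complex $a$, its sheaf of cycles of degree
$i$ is a quotient of a sum of copies of $I = \mathcal{O}_X(-A)$, for a
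sufficiently ample effective divisor $A$. So $H^i(a)$ is generated by the
images of morphisms $I[-i] \to a$, and $H^i(\eta_a)$ is multiplication by
$s_i$.

It remains to see that $s_i = s_{i+1}$. Trivialize $L_X$ near a closed point
$x$, so that $\eta$ acts on $\mathcal{O}_x[-i]$ by the scalar $s_i(x)$. As
$\Ext^1(\mathcal{O}_x,\mathcal{O}_x) \ne 0$, there is a non-zero morphism
$\mathcal{O}_x[-i-1] \to \mathcal{O}_x[-i]$, and naturality gives
$s_{i+1}(x) = s_i(x)$.
\end{proof}

\begin{Prop}\label{ring}
There is an isomorphism of graded algebras $R(X) \to R(Y)$, $s \mapsto s'$,
with the following properties for every homogeneous $s$.

(1) There is a natural family $\eta$ such that, for all $a \in D(X)$,
$H(\eta_a)$ is multiplication by $s$ and $H(\Phi\eta_a)$ is multiplication by
$s'$.

(2) For all $a \in D(X)$, the section $s$ vanishes on the set $\Supp a$ if
and only if $s'$ vanishes on the set $\Supp \Phi a$.
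\end{Prop}

\begin{proof}
The natural families on $D(X)$ form a graded algebra $N$, which $\Phi$
identifies with the corresponding algebra for $D(Y)$. Lemma~\ref{natural},
applied on $X$ and on $Y$, gives homomorphisms of graded algebras
\[
R(X) \longleftarrow N \longrightarrow R(Y).
\]
They are surjective, because multiplication by a section is a natural family.

Let $s$ and $s'$ be the two images of a homogeneous $\eta \in N$. The section
$s$ vanishes on $\Supp a$ if and only if some power of $s$ annihilates
$H(a)$. By Lemma~\ref{ghost}, this holds if and only if $\eta_a$ is
nilpotent. In the same way, $s'$ vanishes on $\Supp \Phi a$ if and only if
$\Phi\eta_a$ is nilpotent, which is the same condition. Letting $a$ vary, we
find that $s = 0$ if and only if $s' = 0$. So the two surjections have the
same kernel, and all the assertions follow.
\end{proof}

In the big case the isomorphism of rings gives a birational map, and
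property (1) forces this map to be crepant:

\begin{Thm}\label{big}
If $L_X$ is big, then there are a smooth projective variety $Z$ and
birational morphisms $f: Z \to X$ and $g: Z \to Y$ with
$f^*L_X \cong g^*L_Y$.
\end{Thm}

\begin{proof}
{\it Step 1: the birational map.}
Kodaira's lemma says that, if $L$ is big and $A$ is an effective divisor,
then $L^m(-A)$ has a non-zero section for some $m > 0$
(\cite{La}~Proposition~2.2.6). Take an ample effective divisor $A$ on $X$
with $H^0(X,L_X(A)) \ne 0$. We obtain a non-zero $s_1 \in R(X)$, of some
degree $m_1 > 0$, such that $\dv(s_1) \ge A$. By the choice of $A$, the ring
$R(X)$ is also non-zero in degree $m_1+1$.

Since $R(Y) \cong R(X)$, the sheaf $L_Y$ is big too. So there is a non-zero
homogeneous $s_2 \in R(X)$ such that $s_2'$ vanishes on an ample divisor of
$Y$. Put $s = s_1s_2$ and $d = \deg s$. The open sets
$\{s \ne 0\} \subset X$ and $\{s' \ne 0\} \subset Y$ are affine, since each
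is the non-vanishing locus of a section on the affine complement of an ample
divisor. Their coordinate rings are the degree $0$ parts of $R(X)[1/s]$ and
$R(Y)[1/s']$ (\cite{Ha}~Lemma~II.5.14). Thus they are identified with one
affine variety $U$, on which $u/s^l = u'/s'^{\,l}$ for all $u \in R(X)$ of
degree $ld$. Proposition~\ref{ring}~(2), applied to the sections $us$, shows
that
\begin{equation}\label{support}
U \cap \Supp a = U \cap \Supp \Phi a \quad \text{for all } a \in D(X).
\end{equation}

Let $Z$ be a projective resolution of the closure of the diagonal
$U \subset X \times Y$ which is an isomorphism over $U$, and let $f$ and $g$
be the projections. The diagonal is closed in $U \times Y$ and in
$X \times U$, so $f^{-1}(U) = g^{-1}(U) = U$. Hence the divisors
\[
\Delta = \dv(f^*s), \quad \Delta' = \dv(g^*s')
\]
both have support $Z \setminus U$.

{\it Step 2: comparison on a curve.}
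We claim that $\Delta|_C = \Delta'|_C$ for any smooth irreducible projective
curve $C \subset Z$ which meets $U$. Proposition~\ref{ring} and
(\ref{support}) are symmetric in $X$ and $Y$, so it is enough to prove that
$\Delta|_C \le \Delta'|_C$. We denote the pull-backs of sections to $C$ by
the same letters.

As $U$ is affine, $\Delta|_C \ne 0$. So for large $k$ there is a rational
function $h$ on $C$ whose polar divisor is exactly $k\Delta|_C$. It is
regular on the closed subvariety $C \cap U$ of $U$. Hence $h = u/s^{k+l}$ on
$C$ for some $l \ge 0$ and some $u \in R(X)$ of degree $(k+l)d$.

Consider the coherent sheaf $a = f_*\mathcal{O}_C$. The section $hs^k$ is
regular on $C$, so multiplication by it defines $\alpha \in \Hom_{kd}(a,a)$,
and
\[
s_a^l\,\alpha = u_a.
\]
Since $a$ is a sheaf, $s_a$ and $u_a$ are the values at $a$ of the natural
families given for $s$ and $u$ by Proposition~\ref{ring}~(1). Applying $\Phi$
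and then $H$, we obtain
\[
s'^{\,l}\,H(\Phi\alpha) = u' \quad \text{on } F = H(\Phi a).
\]
Let $E$ be the quotient of the sheaf $(g^*F)|_C$ by its torsion. It is
locally free, and its rank $r$ is positive because $\Supp F$ contains
$C \cap U$ by (\ref{support}). The homomorphism
$E \to E \otimes g^*L_Y^{kd}$ induced by $H(\Phi\alpha)$ is defined on the
whole of $C$, and over $C \cap U$ it is multiplication by
$u'/s'^{\,l} = hs'^{\,k}$. Its trace $rhs'^{\,k}$ is therefore regular on
$C$. This means that $k\Delta|_C \le k\Delta'|_C$, and the claim is proved.

{\it Step 3: linear equivalence.}
Take for $C$ a general intersection of $n-1$ very ample divisors on $Z$. By
Bertini's theorem it is smooth and irreducible, and it meets each component
of $Z \setminus U$ transversally at a point lying on no other component. So
Step~2 gives $\Delta = \Delta'$.

Let $t \in R(X)$ be non-zero of degree $m$. Then $t^d/s^m$ and
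$t'^{\,d}/s'^{\,m}$ are the same rational function on $Z$. Taking its
divisor, we find $\dv(f^*t) = \dv(g^*t')$, hence
$f^*L_X^m \cong g^*L_Y^m$. This applies to both $m = m_1$ and $m = m_1+1$, so
$f^*L_X \cong g^*L_Y$.
\end{proof}

\begin{Rem}
(1) Distinguished triangles occur only in Lemma~\ref{ghost}, where they come
from truncations inside one of the two categories. We never apply $\Phi$ to a
triangle, and this is why $\Phi$ need not be exact. The hypothesis on $\Phi$
is thus the same as in the reconstruction theorem of \cite{BO}.

(2) The canonical sheaves enter only through Lemma~\ref{serre}.
Theorems~\ref{nef} and \ref{big} hold, with the same proofs, for any
invertible sheaves $L_X$ and $L_Y$ for which there is a functorial
isomorphism $\Phi(a \otimes L_X) \cong \Phi(a) \otimes L_Y$.
\end{Rem}

\end{document}
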